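\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\epsilon}
\newcommand{\phiin}{\phi_{\mathrm{in}}}
\newcommand{\phiout}{\phi_{\mathrm{out}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\normf}[1]{\lVert#1\rVert_{\mathrm{F}}}
\newcommand{\iprod}[1]{\langle#1\rangle}
\renewcommand{\hat}{\widehat}

\title{A Short Proof for Differentially Private Clustering\\ of Well-Clustered Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
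\maketitle

\begin{abstract}
We give a short proof of the theorem of He, Fichtenberger and Peng [ICLR'24] that the $k$ clusters of a balanced well-clustered graph can be approximately recovered in polynomial time under $(\eps,\delta)$-differential privacy (DP). The main observation is that the regularizer of their semidefinite program separates the clusters by itself. Their spreading and nonnegativity constraints can therefore be deleted, and the accuracy of the program follows from expanding one square. A greedy rounding then replaces eigenvector perturbation and $k$-means. The resulting error bound is stronger than the original one. The constant in the original statement has to be read as depending on the inner conductance: we make this dependence explicit, and we show that no private algorithm can remove it.
\end{abstract}

\section{Introduction}
Graph clustering asks for a division of the vertices into groups that are well connected inside and poorly connected to each other. Conductance makes both requirements quantitative. Let $G=(V,E)$ be an undirected graph with $n$ vertices and $m$ edges. Write $d_u$ for the degree of $u$, $\vol(S)=\sum_{u\in S}d_u$ for the volume of $S$, and $E(S,T)$ for the edges joining $S$ to $T$. A \emph{$k$-partition} consists of $k$ disjoint, possibly empty, sets that cover $V$. The following notion goes back to \citet{OT14}.

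\begin{definition}[Well-clustered graph]\label{def:clusterable}
Let $c,\phiin\in(0,1]$ and $\phiout\in[0,1]$. A graph with $m\ge1$ is \emph{$c$-balanced $(k,\phiin,\phiout)$-clusterable}, with \emph{ground truth} $k$-partition $\{C_i\}_{i\in[k]}$, if every $C_i$ satisfies
\begin{enumerate}
\item $\vol(C_i)\ge 2cm/k$;
\item $|E(C_i,V\setminus C_i)|\le\phiout\vol(C_i)$;
\item $|E(S,C_i\setminus S)|\ge\phiin\vol(S)$ for all $S\subseteq C_i$ with $\vol(S)\le\vol(C_i)/2$.
\end{enumerate}
\end{definition}

A $k$-partition $\{\hat C_i\}_{i\in[k]}$ has \emph{misclassification ratio} at most $\zeta$ if, for some permutation $\sigma$ of $[k]$,
\[
\vol(\hat C_i\triangle C_{\sigma(i)})\le\zeta\cdot\vol(C_{\sigma(i)})\qquad\text{for all }i\in[k].
\]
We want a small ratio from an algorithm that protects every edge in the sense of $(\eps,\delta)$-differential privacy \citep{DMNS06}. Throughout, we abbreviate
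\[
\rho:=\frac{\phiout}{\phiin^2},\qquad \beta:=\frac nm\cdot\frac{\log(2/\delta)}{\eps^2}.
\]
The main theorem of \citet[Theorem~1]{HFP24} states that a polynomial-time $(\eps,\delta)$-DP algorithm achieves, with probability $1-\exp(-\Omega(n))$,
\begin{equation}\label{eq:hfp}
\text{ratio }\ O\Big(\frac{k^4}{c^2}\,\rho\Big)\quad\text{whenever}\quad\rho=O(k^{-4})\ \text{ and }\ m\ge n\cdot\frac{\phiin^4}{\phiout^2}\cdot\frac{\log(2/\delta)}{\eps^2}.
\end{equation}
As in their use of the Gaussian mechanism, we take $0<\eps,\delta\le1$. We prove the following bound, which needs no assumption on $\rho$ or $m$.

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm with parameters $k,\phiin,\eps,\delta$ that is $(\eps,\delta)$-DP on all graphs and has the following guarantee. On every $c$-balanced $(k,\phiin,\phiout)$-clusterable graph, with probability at least $1-e^{-n/2}$, it returns a $k$-partition with misclassification ratio
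\[
O\left(\frac{k^2}{c^2}\Big(\rho+\frac{k\beta}{\phiin^2}\Big)\right).
\]
The hidden constant is absolute.
\end{theorem}

To deduce \eqref{eq:hfp}, note that its condition on $m$ reads $\beta\le\rho^2$. Our ratio is then
\[
O\Big(\frac{k^4}{c^2}\,\rho\Big)\cdot\Big(\frac1{k^2}+\frac{\rho}{k\phiin^2}\Big).
\]
As $\rho=O(k^{-4})$, this proves \eqref{eq:hfp} with a constant that depends only on $\phiin$. The constant is absolute whenever $\phiout=O(k\phiin^4)$, and in particular whenever $\phiin=\Omega(k^{-5/2})$.

The original proof also has a dependence on $\phiin$, although the statement does not display it. \citet[Lemma~4.3]{HFP24} derive \eqref{eq:hfp} from the ratio $O\big(k^4c^{-2}(\rho+\tau^{-1}\phiin^{-2}+\tau\beta)\big)$, where $\tau=\Omega(k^4c^{-2}\phiin^{-2})$ is a tuning parameter. At $\beta=\rho^2$, the last two summands add up to at least $2\rho/\phiin$ for every $\tau$. Since $\tau\beta=\Omega(\beta/\phiin^2)$, Theorem~\ref{thm:main} implies that entire trade-off. We do not prove \eqref{eq:hfp} with a single constant for all $\phiin$, because that statement is false (Section~\ref{sec:lower}).

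\begin{theorem}[informal]\label{thm:informal}
No $(1,\frac1{10})$-DP algorithm, efficient or not, satisfies \eqref{eq:hfp} with constants independent of $\phiin$, even for $k=2$ and $c=\frac12$.
\end{theorem}

Like \citet{HFP24}, we follow the scheme of \citet{Chen23}: solve a regularized semidefinite program (SDP), add Gaussian noise, and round. The two terms of our objective, and the use of Cheeger's inequality inside each cluster, are taken from \citet{HFP24}. They treat the regularizer as an error to be paid for privacy, and they separate the clusters by a spreading constraint built from the degrees and the ground truth volumes. Our observation is that the regularizer already does this work. With the right weight, the objective bounds the squared distance to the ground truth up to an additive shift (Lemma~\ref{lem:sdp}). We can thus optimize over all Gram matrices of unit vectors. This set does not depend on the graph, so stability is a direct comparison of two minimizers. Finally, we round a low-rank approximation of the noisy matrix greedily, without looking at the graph again. Weyl's inequality, the Davis--Kahan theorem, the $k$-means approximation algorithm and the analysis of \citet{PSZ15}, all of which enter the original proof, are not needed.

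\subsection{Related work}
\emph{Spectral clustering} of well-clustered graphs was analyzed without privacy by \citet{PSZ15}. With privacy, the closest work is \citet{HFP24}, and we know of no other proof of their theorem. Private recovery in stochastic block models is studied by \citet{Chen23} and \citet{CEKKL26}, among others; see also \citet{KSPG25} for private spectral methods. \citet{Elias26} privately approximate all cuts with small relative error and additive error $n\,\mathrm{polylog}\,n$. That error exceeds $m$ in the regime $m=O(n)$, which \eqref{eq:hfp} allows.

Our \emph{rounding} combines known ideas. Denoising by low-rank approximation is standard; see \citet{AS12}. Clustering the normalized rows of such an approximation, weighted by their norms, appears in \citet{GMZZ18}, and squared norms serve as weights on directions in \citet{LOT14}. Selecting a heavy ball and deleting a larger one is the greedy method of \citet{CKMN01}, and \citet{GMZZ17} use a similar method for block models. We prove what we need of these in full. Our lower bound is a reconstruction argument; see \citet{IPR26} for such arguments in other graph problems.

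\section{Preliminaries}
Vectors and matrices are set in bold. We write $\iprod{\cdot,\cdot}$ for the entrywise inner product, $\normf{\cdot}$ for the Frobenius norm, and $\norm{\cdot}_2$ for the Euclidean norm of a vector or the spectral norm of a matrix. Sums over $u,v$ range over ordered pairs, and sums over $\{u,v\}\in E$ count each edge once. Logarithms are natural. As usual, running times assume exact real arithmetic for Gaussian sampling and the singular value decomposition.

\subsection{Differential Privacy}
Two graphs on the same vertex set are \emph{neighboring} if one arises from the other by adding an edge.

\begin{definition}[Differential privacy]
An algorithm $\mathcal A$ is \emph{$(\eps,\delta)$-DP} if $\Pr[\mathcal A(G)\in S]\le e^{\eps}\Pr[\mathcal A(G')\in S]+\delta$ whenever $G,G'$ are neighboring and $S$ is a set of outputs.
\end{definition}

\begin{lemma}[Gaussian mechanism; {\citealp[Theorem~A.1 and Proposition~2.1]{DR14}}]\label{lem:gauss}
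Let $0<\eps,\delta\le1$, and let $g$ be a matrix-valued function with $\normf{g(G)-g(G')}\le\Delta$ for all neighboring $G,G'$. Add independent $\cN(0,2\Delta^2\log(2/\delta)/\eps^2)$ noise to the entries of $g(G)$. Then every function of the result is $(\eps,\delta)$-DP.
\end{lemma}

\subsection{Useful tools}
The accuracy analysis uses two classical facts.

\begin{lemma}[Norm of a Gaussian matrix; {\citealp[Theorem~II.13]{DS01}}]\label{lem:norm}
If the $n\times n$ matrix $\bm W$ has independent $\cN(0,s^2)$ entries, then $\norm{\bm W}_2\le3s\sqrt n$ with probability at least $1-e^{-n/2}$.
\end{lemma}

\begin{lemma}[Cheeger's inequality; \citealp{SJ89}]\label{lem:cheeger}
If $C$ satisfies condition~3 of Definition~\ref{def:clusterable}, then for all vectors $(\bm x_u)_{u\in C}$,
\[
\sum_{u,v\in C}d_ud_v\norm{\bm x_u-\bm x_v}_2^2\le\frac{4\,\vol(C)}{\phiin^2}\sum_{\{u,v\}\in E,\ u,v\in C}\norm{\bm x_u-\bm x_v}_2^2 .
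\]
\end{lemma}
This is the spectral gap bound $\phiin^2/2$, applied coordinatewise, for the subgraph induced on $C$ with self-loops restoring the degrees.

\section{Stability of the regularized program}\label{sec:stability}
Our feasible region is the compact convex set
\[
\cD:=\{\bm X\in\R^{n\times n}:\bm X\succeq0,\ \bm X_{uu}=1\text{ for all }u\}.
\]
Every $\bm X\in\cD$ is the Gram matrix of unit vectors $\bm x_u$, so $|\bm X_{uv}|\le1$ and $2-2\bm X_{uv}=\norm{\bm x_u-\bm x_v}_2^2$. For a graph $G$, let $\bm B_{uv}:=d_ud_v/(2m)$, with $\bm B:=0$ if $m=0$. Let $T_G$ be the linear map given by $T_G(\bm X)_{uv}:=\sqrt{\bm B_{uv}}\,\bm X_{uv}$. The program is
\[
\boxed{\quad\min_{\bm X\in\cD}\ f_G(\bm X):=\normf{T_G(\bm X)}^2+\lambda\sum_{\{u,v\}\in E}(2-2\bm X_{uv}),\qquad\lambda:=\frac4{\phiin^2}.\quad}
\]
A \emph{near-minimizer} of $f_G$ is a point of $\cD$ whose value exceeds the minimum by at most $1$.

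\begin{lemma}[Stability]\label{lem:stability}
If $G,G'$ are neighboring and $\bm X_1,\bm X_1'$ are near-minimizers of $f_G,f_{G'}$, then $\normf{T_G(\bm X_1)-T_{G'}(\bm X_1')}\le10/\phiin$.
\end{lemma}
\begin{proof}
Let $\bm X_0,\bm X_0'$ be exact minimizers. Expand the quadratic $f_G$ around $\bm X_0$. The linear term is nonnegative on $\cD$ by optimality, so
\begin{equation}\label{eq:growth}
\normf{T_G(\bm X)-T_G(\bm X_0)}^2\le f_G(\bm X)-f_G(\bm X_0)\qquad\text{for all }\bm X\in\cD.
\end{equation}
The same holds for $G'$. Hence replacing $\bm X_1,\bm X_1'$ by $\bm X_0,\bm X_0'$ changes the distance in the lemma by at most $2$.

Say $G'$ has the extra edge $\{a,b\}$. Then $(2m+2)(\bm B'_{uv}-\bm B_{uv})=(d'_ud'_v-d_ud_v)-2\bm B_{uv}$, and therefore
\[
\sum_{u,v}|\bm B'_{uv}-\bm B_{uv}|\le\frac{(2m+2)^2-(2m)^2+4m}{2m+2}\le6 .
\]
So any two values on $\cD$ of the function
\[
f_{G'}(\bm X)-f_G(\bm X)=\sum_{u,v}(\bm B'_{uv}-\bm B_{uv})\bm X_{uv}^2+\lambda(2-2\bm X_{ab})
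\]
differ by at most $6+4\lambda$. With \eqref{eq:growth} and the optimality of $\bm X_0'$, this gives
\[
\normf{T_G(\bm X_0')-T_G(\bm X_0)}^2\le f_{G'}(\bm X_0')-f_{G'}(\bm X_0)+6+4\lambda\le22/\phiin^2 .
\]
Also $\normf{T_{G'}(\bm X_0')-T_G(\bm X_0')}^2\le6$, because $(\sqrt x-\sqrt y)^2\le|x-y|$. The total distance is at most $2+\sqrt{22}/\phiin+\sqrt6\le10/\phiin$.
\end{proof}

\section{Private clustering for well-clustered graphs}

\subsection{The algorithm}
Algorithm~\ref{alg} perturbs the scaled solution and truncates it to rank $k$. Each row of the result gives its vertex a direction and a weight, and the directions are grouped greedily. We write $w(S)=\sum_{u\in S}w(u)$, and ties are broken by a fixed rule.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Private Greedy Clustering}\label{alg}
\KwIn{A graph $G=(V,E)$ and parameters $k,\phiin,\eps,\delta$}
\KwOut{A $k$-partition $\{\hat C_j\}_{j\in[k]}$}
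Deterministically compute a near-minimizer $\bm X_1$ of $f_G$, and set $\bm M:=T_G(\bm X_1)$.\;
Draw $\bm W\in\R^{n\times n}$ with independent $\cN(0,s^2)$ entries, where $s^2:=200\log(2/\delta)/(\eps\phiin)^2$.\;
Let $\bm Y$ be a matrix of rank at most $k$ closest to $\bm M+\bm W$ in Frobenius norm, with rows $\bm y_u$.\;
Set $w(u):=\norm{\bm y_u}_2^2$ and $F(u):=\bm y_u/\norm{\bm y_u}_2$ (a fixed unit vector if $\bm y_u=0$).\;
Set $R:=V$, and write $\ball(u,r):=\{v\in V:\norm{F(u)-F(v)}_2\le r\}$.\;
\For{$j=1,\dots,k$}{
Choose $u_j\in V$ so that $A_j:=R\cap\ball(u_j,\frac14)$ has maximum weight.\;
Set $\hat C_j:=R\cap\ball(u_j,\frac12)$ and remove $\hat C_j$ from $R$.\;
}
Add the vertices still in $R$ to $\hat C_k$.\;
\end{algorithm}

The algorithm runs in polynomial time. In the coordinates $(\bm X_{uv})_{u<v}$, the set $\cD$ lies between the cubes of radii $1/n$ and $1$ around the origin, and it has an efficient separation oracle. As $f_G$ is a convex quadratic, the ellipsoid method carries out line~1 \citep{GLS88}. Line~3 is a truncated singular value decomposition.

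\subsection{Proof of Theorem~\ref{thm:main}}
\paragraph{Privacy of the algorithm}
The output is a function of $\bm M+\bm W$, and $s$ does not depend on $G$. By Lemma~\ref{lem:stability} and Lemma~\ref{lem:gauss} with $\Delta=10/\phiin$, the algorithm is $(\eps,\delta)$-DP on all graphs.

\paragraph{Utility of the algorithm}
From now on, $G$ is $c$-balanced $(k,\phiin,\phiout)$-clusterable. Let $\bm Z_{uv}=1$ if $u,v$ lie in the same cluster and $\bm Z_{uv}=0$ otherwise. Then $\bm Z\in\cD$, and our target is $\bm P:=T_G(\bm Z)$. We need two lemmas. The first says that the program approximates $\bm P$.

\begin{lemma}[Accuracy of the program]\label{lem:sdp}
$\normf{\bm M-\bm P}^2\le8\rho m+1$.
\end{lemma}
\begin{proof}
Let $\bm X\in\cD$ be the Gram matrix of unit vectors $\bm x_u$. Since $\bm Z_{uv}\in\{0,1\}$,
\[
(\bm X_{uv}-\bm Z_{uv})^2=\bm X_{uv}^2-\bm Z_{uv}^2+\bm Z_{uv}\norm{\bm x_u-\bm x_v}_2^2 .
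\]
Multiply by $\bm B_{uv}$ and sum. By Lemma~\ref{lem:cheeger} and $\vol(C_i)\le2m$,\footnote{Condition~3 measures volumes in $G$, as does the proof of \citet{HFP24}. If inner conductance is defined with the degrees $\tilde d_u$ of the induced subgraphs instead, apply Cheeger's inequality to those subgraphs and use $\sum_{u,v\in C_i}(d_ud_v-\tilde d_u\tilde d_v)\le2\phiout\vol(C_i)^2$. The bound grows by at most $16\phiout m$, so Theorem~\ref{thm:main} is unchanged.}
\begin{align*}
\normf{T_G(\bm X)-\bm P}^2
&=\normf{T_G(\bm X)}^2-\normf{\bm P}^2+\frac1{2m}\sum_{i=1}^k\sum_{u,v\in C_i}d_ud_v\norm{\bm x_u-\bm x_v}_2^2\\
&\le f_G(\bm X)-\normf{\bm P}^2 .
\end{align*}
Take $\bm X=\bm X_1$, so that $f_G(\bm X)\le f_G(\bm Z)+1$. It remains to note that
\[
f_G(\bm Z)-\normf{\bm P}^2=\lambda\sum_{i=1}^k|E(C_i,V\setminus C_i)|\le2\lambda\phiout m=8\rho m.\qedhere
\]
\end{proof}

The rows of $\bm P$ reveal the clusters. Let $\bm g_i$ have entry $\sqrt{d_v/\vol(C_i)}$ at each $v\in C_i$ and $0$ elsewhere. These $k$ vectors are orthonormal, and row $u\in C_i$ of $\bm P$ is
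\begin{equation}\label{eq:rows}
\bm p_u=\norm{\bm p_u}_2\,\bm g_i,\qquad\text{where}\quad\norm{\bm p_u}_2^2=\frac{d_u\vol(C_i)}{2m}\ge\frac ck\,d_u .
\end{equation}
In particular, $\bm P$ has rank at most $k$. The second lemma says that approximate rows suffice.

\begin{lemma}[Rounding]\label{lem:round}
For some permutation $\sigma$, the set $U:=\bigcup_j(\hat C_j\setminus C_{\sigma(j)})$ of misclassified vertices satisfies $\vol(U)=O(k/c)\cdot\normf{\bm Y-\bm P}^2$.
\end{lemma}
\begin{proof}
Call $K_i:=\{u\in C_i:\norm{F(u)-\bm g_i}_2\le\frac18\}$ the \emph{core} of $C_i$, and let $S$ be the set of vertices in no core. For $u\in C_i$, the triangle inequality and \eqref{eq:rows} give
\[
\sqrt{w(u)}\,\norm{F(u)-\bm g_i}_2\le\norm{\bm y_u-\bm p_u}_2+\big|\norm{\bm p_u}_2-\norm{\bm y_u}_2\big|\le2\norm{\bm y_u-\bm p_u}_2 .
\]
Squaring and summing over $S$, we get $w(S)\le256\normf{\bm Y-\bm P}^2$.

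Under $F$, each core has diameter at most $\frac14$, and different cores are at distance at least $\sqrt2-\frac14>1$. So in round $j$:
\begin{enumerate}
\item[(a)] the removed set meets at most one core;
\item[(b)] if $A_j$ meets a core, then all that remains of this core is removed;
\item[(c)] what remains of any one core at the start of the round has weight at most $w(A_j)$.
\end{enumerate}
If $A_j$ meets a core $K_i$, call round $j$ a \emph{hit} and put $\sigma(j):=i$. Otherwise call it a \emph{miss}. By (a) and (b), $\sigma$ is well defined and injective on the hits. Extend it to a permutation arbitrarily.

By (a), core vertices removed in a hit are classified correctly. So a misclassified core vertex is either removed in a miss $j$, or never removed. In the second case it lies in $K_{\sigma(j)}$ for a miss $j$, by (b). For each miss $j$, each of the two cases accounts for weight at most $w(A_j)$, by (a) and (c). The sets $A_j$ of the misses are disjoint subsets of $S$, so $w(U)\le3w(S)$. Finally, by \eqref{eq:rows},
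\[
\frac ck\,\vol(U)\le\sum_{u\in U}\norm{\bm p_u}_2^2\le2w(U)+2\normf{\bm Y-\bm P}^2=O(\normf{\bm Y-\bm P}^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the misclassification ratio remains to be bounded. By the choice of $\bm Y$, we have $\normf{\bm Y-\bm M-\bm W}\le\normf{\bm P-\bm M-\bm W}$. Squaring and expanding gives
\begin{align*}
\normf{\bm Y-\bm P}^2&\le2\iprod{\bm Y-\bm P,\ \bm M-\bm P+\bm W}\\
&\le2\normf{\bm Y-\bm P}\big(\normf{\bm M-\bm P}+\sqrt{2k}\,\norm{\bm W}_2\big).
\end{align*}
The last step holds because $\bm Y-\bm P$ has rank at most $2k$, so its singular values sum to at most $\sqrt{2k}\,\normf{\bm Y-\bm P}$. By Lemmas~\ref{lem:sdp} and~\ref{lem:norm} and $s\ge1$, with probability at least $1-e^{-n/2}$,
\[
\normf{\bm Y-\bm P}^2\le8(8\rho m+1)+144\,kns^2=O\big(\rho+k\beta/\phiin^2\big)\cdot m .
\]
Now apply Lemma~\ref{lem:round}. Every $\hat C_i\triangle C_{\sigma(i)}$ is contained in $U$, and $m\le\frac k{2c}\vol(C_{\sigma(i)})$. Hence
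\[
\vol(\hat C_i\triangle C_{\sigma(i)})=O\left(\frac{k^2}{c^2}\Big(\rho+\frac{k\beta}{\phiin^2}\Big)\right)\vol(C_{\sigma(i)}).\qedhere
\]
\end{proof}

\section{Lower Bound}\label{sec:lower}
This section is independent of the proof above. It shows that the dependence on $\phiin$ cannot be dropped from \eqref{eq:hfp}. When $\phiin$ is small, changing two edges can move a large clique from one cluster to another, and a private algorithm cannot follow the move.

\begin{theorem}\label{thm:lower}
Fix an integer $q\ge2$ and a $(1,\frac1{10})$-DP algorithm that outputs $2$-partitions. For every sufficiently large $t$, there is a $\frac12$-balanced $(2,q^{-2},0)$-clusterable graph with $n=tq+2$ and $m\ge qn/3$ on which the misclassification ratio exceeds $0.01$ with probability at least $0.01$.
\end{theorem}
\begin{proof}
Take two hub vertices $h_1,h_2$ and $t$ disjoint cliques of size $q$. For $z\in\{1,2\}^t$, form $G_z$ by joining a fixed vertex of the $j$-th clique to $h_{z_j}$, for each $j$. Let $C_i$ be the component of $h_i$. We have $m=t\big(\binom q2+1\big)\ge qn/3$ for large $t$.

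Consider a cut of $C_i$, and let $S$ be the side without the hub. Each clique that meets $S$ has volume at most $q^2$ and contributes a cut edge, either inside the clique or to the hub. So the cut has at least $\vol(S)/q^2$ edges, and condition~3 holds with $\phiin=q^{-2}$. The partition is $\frac12$-balanced if each hub has at least $t/4$ cliques. For uniform $z$ and large $t$, this fails with probability at most $0.01$.

Draw $z$ uniformly. Independently, draw two distinct cliques uniformly, and draw a vertex $u$ from the first and $v$ from the second, with probabilities proportional to the degrees (which do not depend on $z$). Call an output \emph{wrong} if it disagrees with $\{C_1,C_2\}$ on whether $u$ and $v$ are together. Let $p$ be the probability that the output on $G_z$ is wrong. Flipping the coordinate of $z$ at the clique of $v$ changes two edges and exchanges right and wrong outputs. Applying privacy twice and averaging gives
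\[
1-p\le e^2p+\frac{1+e}{10},\qquad\text{so}\qquad p>0.07 .
\]

Suppose that on every $\frac12$-balanced $G_z$, the ratio is at most $0.01$ with probability at least $0.99$. For such an output, the misclassified set $U$ equals both symmetric differences, so $\vol(U)\le0.01m$. The cliques have total volume at least $m$, so each of $u,v$ lies in $U$ with probability at most $0.01$. The output is right if neither does. Hence $p\le0.01+0.01+0.02$, a contradiction.
\end{proof}

To obtain Theorem~\ref{thm:informal}, fix any $\rho\in(0,1)$. Take $\eps=1$, $\delta=\frac1{10}$, $q\ge3\log(20)/\rho^2$, $\phiin=q^{-2}$ and $\phiout=\rho\phiin^2$. The graphs of Theorem~\ref{thm:lower} are $\frac12$-balanced $(2,\phiin,\phiout)$-clusterable and satisfy the condition on $m$ in \eqref{eq:hfp}, with all parameters fixed as $n\to\infty$. With constants independent of $\phiin$, statement \eqref{eq:hfp} would give ratio $O(\rho)$ with probability tending to $1$. For small enough $\rho$, this contradicts Theorem~\ref{thm:lower}.

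\end{document}
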